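\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\tr}{Tr}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbn}{\mathbb{F}_{2^n}}
\newcommand{\bu}{\textup{\texttt{BU}}}
\newcommand{\du}{\textup{\texttt{DU}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Classification of\\ Boomerang 6-Uniform Permutations of Carlitz Rank Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The boomerang uniformity measures how well an S-box withstands boomerang attacks. Jeong, Koo and Kwon
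characterized the permutations $((x^{2^n-2}+\beta)^{2^n-2}+1)^{2^n-2}$ of $\Fbn$, $\beta\notin\F_4$, with boomerang
uniformity six by the absence of roots of five explicit polynomials. In this paper, we give a short elementary proof.
We read each entry of the boomerang connectivity table from the orbits of two involutions, and one identity
describes the short orbits through all three modified points. No resultants or character sums are needed.
The proof also shows that the original statement needs one correction: it fails exactly when
$\beta^3+\beta+1=0$, $n>3$ and $n\equiv\pm3\pmod{18}$. We prove a version valid for every $\beta\notin\F_4$,
and obtain the differential uniformity from the same identity.
\end{abstract}

\section{Introduction}

The security of a block cipher depends heavily on its S-boxes. To assess an S-box against the boomerang attack of
Wagner \cite{Wag99}, Cid et al.\ \cite{CHP18} introduced the boomerang connectivity table. Boura and Canteaut
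\cite{BC18} called its largest nontrivial entry the boomerang uniformity and computed it for the inverse function.
Li et al.\ \cite{LQSL19} then expressed the entries as numbers of solutions of a system that does not involve the
compositional inverse.

Changing the inverse function at a few points gives many permutations with good parameters. Li, Wang and Yu
\cite{LWY13} studied the differential uniformity of its compositions with cycles. The boomerang uniformity was found
for one transposition in \cite{LQSL19}, and for certain cycles by Calderini and Villa \cite{CV20}. Jeong, Koo and Kwon
\cite{JKK20} placed these examples in the framework of the Carlitz rank \cite{ACMT09}, which is the least number of
inversions needed to build a permutation from inversions and maps $ax+b$. In rank three one may assume, up to affine
equivalence, that the permutation is
\begin{equation}\label{defG}
G(x)=((x^{2^n-2}+\beta)^{2^n-2}+1)^{2^n-2}.
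\end{equation}
Their main theorem \cite[Theorem 7.1]{JKK20} states that, for $\beta\notin\F_4$, the boomerang uniformity of $G$ is
six if and only if five explicit polynomials have no root in $\Fbn$. Its proof, the only one we know, goes through
27 subcases. It uses resultants, birational identifications between several quartics, and the bound for
Kloosterman sums.

In this paper, we give a self-contained proof in which every computation is a short one by hand. We replace $G$ by an
equivalent involution, whose symmetry identifies cases that were treated separately in \cite{JKK20}. We then describe
the short orbits through the three modified points by one identity, linear in the two differences once their product
is fixed. This leaves five configurations, each with one equation in one unknown, and one small table of degenerate
cases. The lower bound six follows by counting roots of polynomials of degree at most four.

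The theorem of \cite{JKK20} cannot be proved verbatim. When $\beta^3+\beta+1=0$, one of the five polynomials has a
root which does not produce a large entry of the table, and this gives counterexamples, the first on $\F_{2^{15}}$.
Theorem \ref{butheorem} below holds without exception once this root is discarded. Corollary \ref{original} recovers the
original statement in every case in which it is true, in particular for all even $n$. Our references to \cite{JKK20}
are to its arXiv version.

Several ingredients come from earlier work. From \cite{JKK20} we take the idea of sorting solutions by the modified
points they contain, the substitution $Z^2+Z$ for trace conditions, and the observation that $G$ is equivalent to an
involution (there the involution is an application, and is not used in the proof). Our count by orbits restates the
system of \cite{LQSL19} and the splitting of a table entry into a differential part and a remainder in \cite{BC18}.
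The blocks below are vanishing flats in the sense of \cite{LMP20}. A root count similar to ours gives a lower bound
on the $c$-differential uniformity in \cite{JKK22}.

The paper is arranged as follows. Section \ref{prelim} gives the definitions and the involution. Section
\ref{orbitsec} describes the short orbits. Sections \ref{dusec} and \ref{busec} treat the differential and the
boomerang uniformity, and are independent of each other. Section \ref{excsec} settles the case $\beta^3+\beta+1=0$,
and Section \ref{concl} concludes.

\section{Preliminaries}\label{prelim}

Throughout, $\beta\in\Fbn\setminus\F_4$ (so $n\geq3$), $\alpha=\beta+1$, and $G$ is given by \eqref{defG}. We write
$\tr$ for the absolute trace of $\Fbn$. Recall that $X^2+bX+c$ with $b\ne0$ has roots in $\Fbn$ if and only if
$\tr(c/b^2)=0$. For a permutation $H$ of $\Fbn$ and nonzero $u,v\in\Fbn$, put
\begin{align*}
\du_H(v,u)&=\#\{(x,y) : H(x)+H(y)=v,\ x+y=u\},\\
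\bu_H(v,u)&=\#\{(x,y) : H(x)+H(y)=v=H(x+u)+H(y+u)\}.
\end{align*}
The maxima $\du_H$ and $\bu_H$ over all such $u,v$ are the differential and the boomerang uniformity of $H$. The
second is the form of the definition given in \cite{LQSL19}. Both are plainly unchanged when $H$ is composed on either
side with a map $ax+b$, $a\neq0$.

The permutation $G$ sends $\frac1\alpha,\frac1\beta,0$ to $0,1,\frac\beta\alpha$, and equals
$\frac{\beta x+1}{\alpha x+1}$ elsewhere. Hence $\alpha G(x)+\beta=F(\beta(\alpha x+1))$ for all $x$, where
\begin{equation}\label{defF}
F(0)=\beta,\qquad F(1)=1,\qquad F(\beta)=0,\qquad F(x)=\frac{\beta}{x}\quad\text{otherwise}.
\end{equation}
So $\du_G=\du_F$ and $\bu_G=\bu_F$, and we work with the involution $F$. We call $0,1,\beta$ \emph{special} and all
other elements \emph{ordinary}. Note that $F$ preserves both classes.

\begin{lemma}\label{chord}
Let $b,d\neq0$. Nonzero elements $x,y$ satisfy $x+y=b$ and $\frac\beta x+\frac\beta y=d$ if and only if they are the
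two roots of $X^2+bX+\frac{\beta b}{d}$. These roots lie in $\Fbn$ if and only if $\tr(\frac{\beta}{bd})=0$.
\end{lemma}
\begin{proof}
If $x+y=b$, then $\frac\beta x+\frac\beta y=\frac{\beta b}{xy}$.
\end{proof}

\section{Orbits of Two Involutions}\label{orbitsec}

\subsection{Orbits and Blocks}

For nonzero $u,v\in\Fbn$, define
\[
\sigma(x)=x+u,\qquad \tau(x)=F(F(x)+v),\qquad k=\frac{uv}{\beta},\qquad N=k^2+k+1 .
\]
Both $\sigma$ and $\tau$ are involutions without fixed points. So each orbit of the group they generate is a cycle of
even size whose steps are alternately $\sigma$ and $\tau$.

\begin{lemma}\label{count}
$\du_F(v,u)$ is the number of points in orbits of size $2$, and $\bu_F(v,u)$ is the number of points in orbits of size
$2$ or $4$. Moreover, $F$ maps the orbits for $(u,v)$ onto the orbits for $(v,u)$.
\end{lemma}
\begin{proof}
The equation $F(x)+F(y)=v$ says that $y=\tau x$. The two systems therefore count the $x$ with $\sigma x=\tau x$ and
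with $\sigma\tau x=\tau\sigma x$, respectively. Conjugation by $F$ turns $\sigma,\tau$ for $(u,v)$ into $\tau,\sigma$
for $(v,u)$.
\end{proof}

The words \emph{by symmetry} will refer to the last assertion. It exchanges $u$ with $v$ and $0$ with $\beta$, and it
fixes $k$ and the point $1$.

\begin{definition}
A \emph{block} is an orbit of size $4$ or a union of two orbits of size $2$. An \emph{ordinary pair} is an orbit of
size $2$ with no special point. A special point has \emph{type} $2$ or \emph{type} $4$ if its orbit has that size and
contains no other special point.
\end{definition}

By Lemma \ref{count}, $\bu_F(v,u)\geq8$ if and only if there are two disjoint blocks. A block $B$ consists of two
$\sigma$-pairs and also of two $\tau$-pairs, so
\begin{equation}\label{flat}
\sum_{x\in B}x=0=\sum_{x\in B}F(x).
\end{equation}

\begin{lemma}\label{blocklemma}
Every block contains one or two special points.
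\end{lemma}
\begin{proof}
By \eqref{flat}, four ordinary points would give two different pairs with the same $b,d$ in Lemma \ref{chord}. If a
block contains $0,1,\beta$, then its fourth point is $\alpha$ and $F(\alpha)=\alpha$. This gives $\alpha^2=\beta$,
that is, $\beta\in\F_4$.
\end{proof}

\begin{lemma}\label{pairlemma}
Let $Q(X)=X^2+uX+u^2/k$. There is at most one ordinary pair, and there is one if and only if $\tr(1/k)=0$ and
$Q(1)Q(\beta)\neq0$. The last condition holds whenever the orbit of $1$ contains no other special point.
\end{lemma}
\begin{proof}
The first sentence is Lemma \ref{chord} with $(b,d)=(u,v)$. Suppose that $Q$ has roots $x\in\{1,\beta\}$ and $y=x+u$.
If $y$ is special, then $\sigma1=\beta$. If $y$ is ordinary, then its orbit contains $x$ and
$\tau y=F(\beta/y+v)=F(\beta/x)$, which is $0$ for $x=1$ and $1$ for $x=\beta$. In each case the orbit of $1$ contains
another special point.
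\end{proof}

\subsection{The Orbit of a Special Point}

For $\eps\in\{0,1\}$, consider the equations
\begin{align*}
E_0(\eps):&\quad u=1+k+\frac\eps k,\\
E_\beta(\eps):&\quad v=1+k+\frac\eps k,\\
E_1(\eps):&\quad u+v=\alpha+\beta k+\frac{\eps\alpha}{k}.
\end{align*}

\begin{prop}\label{key}
If a special point $p$ has type $2$, then $E_p(0)$ holds. If it has type $4$, then $E_p(1)$ holds. In the other
direction:
\begin{enumerate}[$(a)$]
\item If $E_0(0)$ holds and $u\neq\beta$, then $0$ has type $2$.
\item If $E_0(1)$ holds, then $0$ has type $4$ if and only if $k\notin\F_4$ and $N/\beta\notin\{k,\,k+1,\,k^2+k\}$.
\item If $E_1(0)$ holds, then $1$ has type $2$. If $E_1(1)$ holds and $u\notin\{1,\alpha\}$, then $1$ has type $4$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $r=F(p)$, $x=p+u$ and $y=r+v$, so that $\sigma p=x$ and $\tau p=F(y)$. Substituting
$(p,r)=(0,\beta),(\beta,0),(1,1)$ shows that $E_p(\eps)$ is the equation
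\begin{equation}\label{unified}
k(xy+\beta)=\eps(pr+\beta).
\end{equation}
Here $pr+\beta\ne0$. Suppose that $x$ and $y$ are ordinary. Then $\sigma p=\tau p$ if and only if $xy=\beta$, which is
$E_p(0)$. Suppose that $w=\sigma\tau p=\beta/y+u$ is ordinary too. Then $\sigma\tau p=\tau\sigma p$ if and only if
$w(\beta/x+v)=\beta$. Since $xy+uy+vx=pr+\beta k$, we have the identity
\begin{equation}\label{identity}
\frac{xy}{\beta}\Bigl(w\Bigl(\frac\beta x+v\Bigr)+\beta\Bigr)=\beta+uy+vx+kxy+xy=k(xy+\beta)+pr+\beta,
\end{equation}
so this condition is $E_p(1)$. Consequently:
\begin{itemize}
\item $p$ has type $2$ if and only if $E_p(0)$ holds and $x,y$ are ordinary;
\item $p$ has type $4$ if and only if $E_p(1)$ holds and $x,y,w$ are ordinary.
\end{itemize}
It remains to decide when these points are ordinary.

$(a)$ The element $x=u=1+k$ is not $0$, $1$ or $\beta$. So it is ordinary, and so is $y=\beta/x$.

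$(b)$ We have $u=N/k$, so $N\neq0$. If $k=1$, then $x=1$ is special. If $k\notin\F_4$, then $v=\beta k^2/N$ and
\[
x=\frac Nk,\qquad \frac\beta y=\frac{N}{k+1},\qquad w=\frac{N}{k^2+k}.
\]
None of these is $0$ or $1$, so they are ordinary if and only if none is $\beta$.

$(c)$ Here $x,y\neq1$, so $xy=\beta$ forces both to be ordinary. Now assume $E_1(1)$ and $u\notin\{1,\alpha\}$, so that
$x$ is ordinary. For $v=1$ the equation $E_1(1)$ gives $u=\alpha$, and for $v=\alpha$ it gives $u=1$. Hence $y$ is
ordinary. By \eqref{identity}, $w(\beta/x+v)=\beta$, so $w\neq0$. If $w=1$, then $\beta/y=x$, and if $w=\beta$, then
$\beta/x=y$. Both contradict \eqref{unified}.
\end{proof}

\section{Differential Uniformity of $G$}\label{dusec}

As a first use of Proposition \ref{key}, we prove \cite[Theorem 6.1]{JKK20}. That theorem needs the hypothesis
$n\ge4$; see Remark \ref{apn}.

\begin{theorem}\label{dutheorem}
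Let $n\geq4$. If $\beta^3+\beta^2+1=0$, then $\du_G=8$. Otherwise $\du_G=6$ if one of
\[
f_{12}(Z)=Z^4+\frac1\beta Z^2+\frac\alpha\beta Z+\frac\alpha\beta,\qquad f_{13}(Z)=Z^4+\alpha Z^2+\beta Z+1
\]
has a root in $\Fbn$, and $\du_G=4$ if neither has.
\end{theorem}
\begin{proof}
The conditions of Proposition \ref{key}$(b)$ exclude at most $10$ values of $k$. For any other $k$, taking $u=N/k$ and
$v=\beta k/u$ gives a block, and \eqref{flat} shows that $\du_F\geq4$.

Suppose that there are at least three orbits of size $2$. At least two of them contain special points, and then
Lemma \ref{blocklemma} shows that none contains two. By symmetry, either $0$ and $\beta$, or $0$ and $1$, have type
$2$. Substituting the equations $E_p(0)$ into $uv=\beta k$ gives, respectively,
\begin{equation}\label{dueq}
k^2+\beta k+1=0\qquad\text{or}\qquad k^2+k=\beta/\alpha .
\end{equation}
Conversely, take a solution $k$ of either equation, with $u=1+k$ and $v=\beta k/u$. Since $k=\alpha$ solves neither
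equation, $u\neq\beta$, and the two points have type $2$ by Proposition \ref{key} and symmetry. By Lemma
\ref{pairlemma}, there is then an ordinary pair if and only if $\tr(1/k)=0$.

All three special points have type $2$ exactly when $k$ solves both equations. Adding them gives $k=1/\alpha^2$, which
is a solution if and only if $\beta^3+\beta^2+1=0$. In that case $1/k=\alpha^2=\alpha+\alpha^4$ has trace $0$, and
$\du_F=8$. Otherwise $\du_F\le6$, with equality if and only if one of the equations \eqref{dueq} has a solution with
$1/k=Z^2+Z$ for some $Z\in\Fbn$. This substitution turns them into $f_{13}(Z)=0$ and $f_{12}(Z)=0$.
\end{proof}

\section{Boomerang Uniformity of $G$}\label{busec}

The five polynomials of \cite{JKK20} are
\begin{align*}
h_{12}(Z)&=Z^4+Z^3+Z^2+\frac{\beta^4}{\alpha^4},\\
h_{13}(Z)&=Z^4+\frac\beta\alpha Z^3+\frac{\beta}{\alpha^2}Z^2+\frac{\beta^2}{\alpha^4},\\
g_1(Z)&=Z^6+Z^5+Z^3+Z+1+\frac\beta\alpha(Z^4+Z^2),\\
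g_2(Z)&=Z^6+Z^5+Z^4+Z^3+\beta Z^2+\beta Z+1,\\
\phi(Z)&=Z^2+\frac\beta\alpha Z+\frac{\beta}{\alpha^2}.
\end{align*}
When $\beta^3+\beta+1=0$, the element $1/\beta$ is a root of $h_{13}$ (see Section \ref{excsec}). We call it the
\emph{exceptional root}. For other $\beta$ there is no exceptional root.

\begin{theorem}\label{butheorem}
Let $\beta\in\Fbn\setminus\F_4$.
\begin{enumerate}[$(1)$]
\item $\bu_G\geq8$ if and only if one of the five polynomials has a root in $\Fbn$, not counting the exceptional root
of $h_{13}$.
\item If $n\geq4$, then $\bu_G\geq6$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{original}
If $\beta^3+\beta+1=0$, $n>3$ and $n\equiv\pm3\pmod{18}$, then $\bu_G=6$ although $h_{13}$ has a root in $\Fbn$. In all
other cases, $\bu_G=6$ if and only if none of the five polynomials has a root in $\Fbn$.
\end{corollary}

We prove the theorem at the end of this section, and the corollary in Section \ref{excsec}.

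\subsection{Blocks with Two Special Points}

The polynomial $\phi$ has a root in $\Fbn$ if and only if $\tr(1/\beta)=0$. We dispose of this case first.

\begin{lemma}\label{philemma}
If $\tr(1/\beta)=0$, then $\bu_F\geq8$.
\end{lemma}
\begin{proof}
Let $u,v$ be the roots of $X^2+\beta X+\beta$. They are not in $\{0,1,\beta,\alpha\}$, and we have $F(u)=v$ and $k=1$.
Now $\sigma$ exchanges $0$ with $u$ and $\beta$ with $v$, while $\tau$ exchanges $0$ with $v$ and $\beta$ with $u$. So
$\{0,u,\beta,v\}$ is an orbit. Since $E_1(1)$ reads $u+v=\beta$, the point $1$ has type $4$ by Proposition
\ref{key}$(c)$.
\end{proof}

\begin{lemma}\label{onelemma}
Suppose that $\tr(1/\beta)=1$.
\begin{enumerate}[$(a)$]
\item If $E_0(1)$ holds, or if $E_0(0)$ holds and $\tr(1/k)=0$, then $u\neq\alpha$.
\item If two blocks are disjoint, then each contains exactly one special point.
\end{enumerate}
\end{lemma}
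\begin{proof}
$(a)$ If $u=\alpha$, then $k^2+\beta k+1=0$ in the first case and $k=\beta$ in the second. Both give
$\tr(1/\beta)=0$.

$(b)$ By \eqref{flat}, a block $\{0,\beta,x,y\}$ gives $b=d=\beta$ in Lemma \ref{chord}, and hence $\tr(1/\beta)=0$.
By symmetry and Lemma \ref{blocklemma}, it remains to exclude that one block is $\{1,\beta,x,y\}$ and the other has $0$
as its only special point. In that situation $0$ has type $4$, or it has type $2$ and there is an ordinary pair. So
$u\neq\alpha$ by $(a)$. Thus $\sigma\beta\neq1$, and we may assume that $\sigma\beta=x$.

Lemma \ref{chord} with $(b,d)=(\alpha,1)$ gives $x=\alpha s$ and $y=\alpha(s+1)$, where $s^2+s=\beta/\alpha$. Then
$F(x)=s+1$, $F(y)=s$ and $s^2+s+1=1/\alpha$. In particular $s\notin\F_4$, and
\[
u=\beta+x=\alpha s^2=\frac{s^2}{s^2+s+1},\qquad v=F(\tau\beta)\in\{1,\,s+1,\,s\},\qquad k=\frac{sv}{s+1}.
\]
By $E_0(0)$ or $E_0(1)$, one entry in the last two columns of the following table vanishes.
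\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c}
v&k&u+1+k&u+1+k+1/k\\ \hline
1&\dfrac{s}{s+1}&\dfrac{s^3+s+1}{s^3+1}&\dfrac{s^3+s^2+1}{s(s^3+1)}\\
s+1&s&\dfrac{s^3+s^2+1}{s^2+s+1}&\dfrac{(s+1)(s^3+s+1)}{s(s^2+s+1)}\\
s&\dfrac{s^2}{s+1}&\dfrac{s^4+s^3+1}{s^3+1}&\dfrac{(s^3+s+1)(s^3+s^2+1)}{s^2(s^3+1)}
\end{array}
\]
If $v=s$, then $Q(\beta)=\beta^2+\alpha\beta(s^2+s)=0$. So there is no ordinary pair, $0$ has type $4$, and the entry
in the last column vanishes. Hence in every case $(s^3+s+1)(s^3+s^2+1)=0$. With $\gamma=s^2+s$, this says
$\gamma^3+\gamma+1=0$. But then $1/\beta=1+1/\gamma=\gamma^2$ has trace $0$, a contradiction.
\end{proof}

\subsection{Blocks with One Special Point}\label{fivesec}

Consider two disjoint blocks with one special point each. A point of type $2$ shares its block with the unique
ordinary pair. So at most one of the two points has type $2$, and if one does, then $\tr(1/k)=0$. By symmetry there are
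five configurations. In each, the two equations $E_p(\eps)$ give $u$ and $v$ in terms of $k$, and the relation
$uv=\beta k$ becomes the equation shown.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|l}
&\text{points}&\text{types}&u&v&\text{conditions on }k\\ \hline
\mathrm{I}&0,\beta&4,4&N/k&N/k&\beta k^3=N^2\\
\mathrm{II}&0,\beta&4,2&N/k&k+1&\beta k^2=k^3+1,\quad \tr(1/k)=0\\
\mathrm{III}&0,1&4,4&N/k&\beta+\alpha k+\beta/k&\alpha k^2N=\beta\\
\mathrm{IV}&0,1&2,4&k+1&\beta+\alpha k+\alpha/k&\alpha(k^3+k^2+1)=k,\quad\tr(1/k)=0\\
\mathrm{V}&0,1&4,2&N/k&\beta+\alpha k+1/k&\alpha(k^4+k^3+k)=1,\quad\tr(1/k)=0
\end{array}
\]
A \emph{solution} of a row is an element $k\in\Fbn$ satisfying its conditions. Such a $k$ is nonzero, so the listed
$u,v$ are nonzero and satisfy the two equations $E_p(\eps)$.

\begin{lemma}\label{dictionary}
Rows {\rm I, II, III, IV} have a solution if and only if $h_{13},g_2,h_{12},g_1$, respectively, have a root in $\Fbn$.
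If $k$ solves {\rm V}, then $k+1$ solves {\rm III}. The solutions of {\rm I} correspond bijectively to the roots of
$h_{13}$, and a solution corresponds to the exceptional root if and only if $k^3+k^2+1=0$.
\end{lemma}
\begin{proof}
For II and IV, put $t=1/k=Z^2+Z$ and note that
\[
g_2(Z)=t^3+\beta t+1,\qquad g_1(Z)=t^3+t^2/\alpha+t+1 .
\]
For III, we have $h_{12}(k^4)=(k^2N+\beta/\alpha)^4$. For V, replacing $k$ by $k+1$ turns $k^2N$ into $k^4+k^3+k+1$.

In row I we have $k=u^2/\beta$, and $u=1+k+1/k$ becomes $u^4+\beta u^3+\beta u^2+\beta^2=0$. So the solutions are the
elements $k=\alpha^2z^2/\beta$ with $h_{13}(z)=0$. If $\beta^3=\alpha$ and $z=1/\beta$, then $k=\alpha$ and
$k^3+k^2+1=\beta^3+\beta+1=0$. Conversely, if $k^3+k^2+1=0$, then $N=k(k+1)^2$ and $\beta=(k+1)^4/k=k+1$. Hence
$\beta^3=\alpha$ and $z^2=\beta/\alpha=1/\beta^2$.
\end{proof}

\begin{lemma}\label{genuine}
For a solution of {\rm II} or {\rm III}, the point $0$ has type $4$. For a solution of {\rm I}, it has type $4$ if and
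only if $k^3+k^2+1\neq0$.
\end{lemma}
\begin{proof}
In these rows $k\notin\F_4$, since otherwise the equation would give $\beta\in\F_2$ or $0=1$. Solving the equation for
$D=N/\beta$ gives the following table, and Proposition \ref{key}$(b)$ applies.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
&D&D+k&D+k+1&D+k^2+k\\ \hline
\mathrm{I}&k^3/N&k(k+1)/N&1/N&k(k^3+k^2+1)/N\\
\mathrm{II}&k^2/(k+1)&k/(k+1)&1/(k+1)&kN/(k+1)\\
\mathrm{III}&N+1/k^2&N^2/k^2&(k+1)^4/k^2&(k+1)^2/k^2
\end{array}
\qedhere
\]
\end{proof}

\bigskip
\noindent{\bf Proof of Theorem \ref{butheorem}.}

\medskip
\noindent$(1)$ By Lemma \ref{philemma} we may assume that $\tr(1/\beta)=1$, so that $\phi$ has no root. If
$\bu_F\geq8$, then Lemma \ref{onelemma}$(b)$ shows that one of the configurations I--V occurs. By Lemmas
\ref{dictionary} and \ref{genuine}, this gives a root which is not the exceptional one.

Conversely, such a root gives a solution of one of I--IV, with $k^3+k^2+1\neq0$ in row I. In rows I--III the point $0$
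has type $4$ by Lemma \ref{genuine}. In rows III and IV we have $u\neq1$ by the formula for $u$, and $u\neq\alpha$ by
Lemma \ref{onelemma}$(a)$. So the point $1$ has type $4$ by Proposition \ref{key}$(c)$. In row I we have $u=v$, so
$\beta$ has type $4$ by symmetry. Thus rows I and III give two orbits of size $4$.

The element $k=\alpha$ satisfies neither the equation of II nor that of IV, because $\alpha\notin\F_2$. So
$k+1\neq\beta$ in these rows. By Proposition \ref{key}$(a)$ and symmetry, $\beta$ has type $2$ in row II, and $0$ has
type $2$ in row IV. In both rows the orbit of $1$ contains no other special point, so Lemma \ref{pairlemma} gives an
ordinary pair. Hence $\bu_F(v,u)\geq4+2+2$.

\medskip
\noindent$(2)$ Take $k\notin\F_4$ with $\tr(1/k)=0$, and put $u=N/k$ and $v=\beta k/u$. Then
$Q(X)=X^2+(N/k)X+N^2/k^3$ and $Q(1)=1/k^3\neq0$. By Proposition \ref{key}$(b)$ and Lemma \ref{pairlemma}, there is an
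orbit of size $4$ and an ordinary pair, unless
\begin{equation}\label{bad}
\beta\in\Bigl\{\frac Nk,\ \frac N{k+1},\ \frac N{k^2+k}\Bigr\}\qquad\text{or}\qquad \beta^2k^3+\beta k^2N+N^2=0 .
\end{equation}
These conditions exclude at most $2+2+2+4=10$ values of $k$. There are at least $2^{n-1}-4$ candidates, which is enough
for $n\geq5$.

For $n=4$, let $g^4=g+1$ and $k=1/g$. Then $\tr(1/k)=0$ and $N=g^8$, and \eqref{bad} says that $\beta$ lies in
$\{g^9,g^5,g^6\}\cup\{g,g^3\}$. This set does not contain all four conjugates of any element of
$\F_{16}\setminus\F_4$. So we can avoid \eqref{bad} by replacing $g$ with one of its conjugates. \qed

\section{The Case $\beta^3+\beta+1=0$}\label{excsec}

\noindent{\bf Proof of Corollary \ref{original}.}

\medskip
\noindent If $n\geq4$ and $\beta^3+\beta+1\neq0$, the corollary is immediate from Theorem \ref{butheorem}.

Let $\beta^3+\beta+1=0$, so that $3\mid n$ and $\alpha=\beta^3$. If $n$ is even, then $\tr(1/\beta)=0$, so $\phi$ has a
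root and $\bu_G\geq8$. Let $n$ be odd. Then $\tr(1/\beta)=1$, so $\phi$ has no root. Each equation of I--IV has the
form $\beta=R(k)$ with $R$ a rational function over $\F_2$, and none has a solution in $\F_2$. Every other element of
$\F_8$ is conjugate to $\beta$ or $\beta^3$, and $N=\beta^5$ at both of these points. The values of $R$ are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
&\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}\\ \hline
R(\beta)&1&\beta^6&\infty&\beta^5\\
R(\beta^3)&\beta&1&\beta^6&\infty
\end{array}
\]
The conjugates of $\beta$ are $\beta,\beta^2,\beta^4$. So the only root in $\F_8$ of any of the four equations is
$k=\alpha$ in row I, which gives the exceptional root $1/\beta$ of $h_{13}$. It is a simple root of $N^2+\beta k^3$,
whose derivative is $\beta k^2$. The remaining factor is therefore an irreducible cubic over $\F_8$.

If $9\mid n$, this cubic has a root in $\Fbn$, and $\bu_G\geq8$. If $9\nmid n$, that is, if $n\equiv\pm3\pmod{18}$,
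then $[\Fbn:\F_8]$ is prime to $6$. The four equations have degree at most $4$ over $\F_8$, so they gain no roots in
$\Fbn$. By Lemma \ref{dictionary} and Theorem \ref{butheorem}, we get $\bu_G\leq6$, with equality when $n>3$.

Finally, let $n=3$. If the orbits of size at most $4$ cover four of the eight points, they cover all of them. So
$\bu_G\in\{2,8\}$. On the other hand, either $\beta^3+\beta+1=0$ and $h_{13}$ has a root, or $\beta^3+\beta^2+1=0$ and
$\phi$ has a root, because $1/\beta=\beta^2+\beta$. Both sides of the equivalence are thus false. \qed

\begin{remark}
The failure of the exceptional root can be seen directly. It gives $u=v=\beta^2$, and all three special points then lie
on one orbit of size six:
\[
0\xrightarrow{\ \sigma\ }\beta^2\xrightarrow{\ \tau\ }1\xrightarrow{\ \sigma\ }\beta^6\xrightarrow{\ \tau\ }\beta
\xrightarrow{\ \sigma\ }\beta^4\xrightarrow{\ \tau\ }0 .
\]
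The converse argument in \cite[Section 7.2.1]{JKK20} does not check that the solutions built from a root of $h_{13}$
avoid the modified points. Lemma \ref{genuine} is this check.
\end{remark}

\begin{remark}\label{apn}
For $n=3$ and $\beta^3+\beta+1=0$, the proof above gives $\bu_G=2$, so $G$ is APN. Hence the hypothesis $n\geq4$ cannot
be dropped from Theorem \ref{dutheorem} or from Theorem \ref{butheorem}$(2)$.
\end{remark}

\section{Conclusion}\label{concl}

We derived the classification of Jeong, Koo and Kwon from the identity \eqref{identity} and the symmetry of the
involution $F$. Four of their five polynomials are the relation $uv=\beta k$ in different configurations, and the fifth
detects a block through $0$ and $\beta$. The classification holds as originally stated except when
$\beta^3+\beta+1=0$, $n>3$ and $n\equiv\pm3\pmod{18}$, where we found further permutations of boomerang uniformity six.

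The identity \eqref{identity} holds for an arbitrary point $(p,r)$. It may therefore also be useful for permutations of
higher Carlitz rank.

\end{document}
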